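\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath}

\title{Exact coexistence curve and switching kinetics from Hawking radiation for the black hole in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Black hole state switching on the free energy landscape is usually described by a Langevin equation whose friction coefficient is put in by hand. For the asymptotically flat dyonic black hole in a cavity, we replace it by a Markovian master equation whose rates are fixed by Hawking emission and absorption and by detailed balance. For a large cavity and greybody factors obeying mild regularity conditions, we prove that the switching time is asymptotically exponentially distributed with mean $2\pi\kappa^{-1}\sqrt{C_i|C_m|}\,e^{\Delta F/T}$. Here $\kappa$ is the thermal conductance between the horizon and the wall, and $C_i$ and $C_m$ are the heat capacities in the well and on the barrier. For ballistic channels of central charge $c$, we solve the first passage problem exactly at every cavity size. The solution gives all the moments by quadratures and fixes the friction of a large equilibrium black hole of entropy $S$ to be $24S/c$. For these channels we also prove that the whole first passage time distribution is monotonic in the temperature. Finally, we obtain the small/large coexistence curve and its latent heat in closed form for all subcritical charges.}

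\begin{document}
\maketitle

\section{Introduction}

Hawking radiation \cite{Hawking} allows a black hole to exchange heat with its surroundings, and so to undergo phase transitions. The best known cases are the Hawking-Page transition \cite{HP} and the small/large transition of charged AdS black holes \cite{CEJM}.

An asymptotically flat black hole has a canonical ensemble once it is enclosed by a wall at fixed temperature \cite{York,WY,BBWY}. At fixed charge there is a first order line ending at a critical point \cite{CV,Lundgren}. This phase structure has been studied in the extended phase space \cite{WWYY} and in all dimensions \cite{FL}. The critical point is known exactly, but we are not aware of a closed form for the first order line.

The kinetics of such transitions has been studied on the free energy landscape \cite{LW20,LZW}. Li and Wang \cite{LW} applied this framework to the dyonic black hole in a cavity, and their paper is our starting point. They located the coexistence curve numerically and postulated a Langevin equation with unit friction. They then evaluated two moments of the first passage time numerically, for one choice of nonzero charges and for zero charge.

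The friction has remained an input of this framework. Its derivation was left as an open problem in \cite{LLW}. Evaporation has been added as a separate reaction term \cite{evap}, and memory kernels have been modelled \cite{nonM}. Recent studies of escape rates \cite{MWX}, stochastic thermodynamics \cite{LiuWang} and optimal control \cite{control} also start from a phenomenological diffusion. The switching time is therefore known only up to an undetermined time scale.

In this paper, we obtain the kinetics from the radiation that connects the horizon to the wall. We keep the landscape and the Markov assumption of \cite{LW}, but we assume neither Gaussian noise nor a friction coefficient. The main results are the switching time \eqref{main} for general greybody factors and the exact solution \eqref{exact} for ballistic channels. For ballistic channels we also find the friction \eqref{friction}, bound all the moments in \eqref{allmoments}, and prove the temperature trends seen numerically in \cite{LW}. On the thermodynamic side, we find the exact coexistence curve \eqref{coex}.

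Several ingredients are due to others. Detailed balance was used to estimate black hole formation in a box by Piran and Wald \cite{PiranWald}, and Hawking radiation was treated as Landauer transport in \cite{NBN}. The Poisson description of energy transfer in conformal field theory is due to Bernard and Doyon \cite{BD}. The failure of the Gaussian truncation for bistable master equations, and the Kramers-type rate that replaces it, were explained in \cite{HGTT}. Separable and exponential jump kernels have long been reduced to differential equations in rate theory \cite{KC,Troe,VH}. Our contribution is the kinetic equation for the black hole, its exact solution, and the error estimates.

Sec.~\ref{review} recalls the landscape, and Sec.~\ref{master} constructs the master equation. Sec.~\ref{thermo} solves the coexistence problem. The kinetic times are obtained in Sec.~\ref{kinetics}, and Sec.~\ref{concl} discusses their range of validity. Two estimates are proved in the appendices.

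\section{Dyonic black hole in a cavity}
\label{review}

In this section, we collect the equilibrium results that we need, in Planck units. The wall has radius $r_B$ and temperature $T=1/\beta$, and it encloses the electric and magnetic charges $Q$ and $P$. We define
\begin{equation}
x=\frac{r_+}{r_B}\;,\qquad q=\frac{\sqrt{Q^2+P^2}}{r_B}\;,\qquad \mathcal T=4\pi r_BT\;,\qquad N=\pi r_B^2\;.
\end{equation}
Our $q^2$ is the combination $q^2+p^2$ of \cite{LW}. York's reduced action gives the generalized free energy $F=E-TS$, with \cite{Lundgren,LW}
\begin{equation}
E=r_B(1-a)\;,\qquad S=Nx^2\;,\qquad a=\sqrt{(1-x)(1-q^2/x)}\;.
\end{equation}
The radius $r_+$ is the outer horizon for $q\le x\le1$. On this range $E$ increases from $E_-=qr_B$ to $E_+=r_B$, so we can use $E$ as the order parameter. We take $e^{S}dE$ as the number of states. The canonical weight is then
\begin{equation}\label{weight}
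w(E)=e^{S-\beta E}=e^{-4N\mathcal F/\mathcal T}\;,\qquad \mathcal F=\frac F{r_B}=1-a-\frac14\mathcal Tx^2\;.
\end{equation}
The exponent $\mathcal F/\mathcal T$ used for the kinetics in \cite{LW} corresponds to $4N=1$. We keep $N$ arbitrary. The semiclassical limit is $N\to\infty$ at fixed $q$ and $\mathcal T$.

The Hawking temperature measured on the wall, $\Theta=dE/dS$, and the heat capacity, $C=dE/d\Theta$, are
\begin{eqnarray}
4\pi r_B\Theta&=&\frac{1-q^2/x^2}{xa}\;,\\
C&=&\frac{4Nx^2(x^2-q^2)(1-x)(x-q^2)}{3x^4-2(1+q^2)x^3-6q^2x^2+6q^2(1+q^2)x-5q^4}\;.\label{C}
\end{eqnarray}
The stationary points satisfy $\Theta=T$, and there $\beta\,d^2F/dE^2=1/(T^2C)$. For $0<q<q_c=\sqrt5-2$ there is an open temperature interval with exactly three of them, $x_s<x_m<x_l$ \cite{CV,Lundgren}. They are nondegenerate, with $C_s,C_l>0$ and $C_m<0$. For $q=0$ and $\mathcal T>3\sqrt3/2$, the small black hole is replaced by the endpoint minimum $x_s=0$, which is hot flat space.

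\section{Master equation from Hawking emission and absorption}
\label{master}

In this section, we construct the kinetic equation. The time $t$ is the proper time of the wall. We make three physical assumptions.
\begin{itemize}
\item[(a)] The wall is a black body. It exchanges energy, but no charge, with the horizon through massless fields.
\item[(b)] The order parameter is Markovian, and its absorption rates are those of the frozen geometry. This is the adiabatic approximation, appropriate because one thermal quantum changes $x$ by $O(1/N)$.
\item[(c)] The process obeys detailed balance with the weight \eqref{weight}.
\end{itemize}

Consider first a frozen geometry. A bosonic mode in channel $j$, with frequency $\omega$ on the wall, acts as a beam splitter $\mathsf U$ whose transmission probability is the greybody factor $\Gamma_j(\omega)$. Its two inputs are thermal \cite{BM,PW}, with occupation numbers $n_H=(e^{\omega/\Theta}-1)^{-1}$ and $n_B=(e^{\beta\omega}-1)^{-1}$. Put $\mathsf n={\rm diag}(n_H,n_B)$ and $\mathsf Z={\rm diag}(e^{p\omega},1)$. The standard counting formula \cite{Klich,SD} for the energy $\Delta E$ gained by the black hole gives
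\begin{eqnarray}\label{mode}
\langle e^{p\Delta E}\rangle^{-1}&=&\det\left[1+\mathsf n(1-\mathsf U^\dagger\mathsf Z\mathsf U\mathsf Z^{-1})\right]\nonumber\\
&=&1-\Gamma_jn_B(1+n_H)(e^{p\omega}-1)-\Gamma_jn_H(1+n_B)(e^{-p\omega}-1)\;.
\end{eqnarray}
Define $\theta_j(\omega)\in[0,1]$ by
\begin{equation}\label{theta}
\frac{\theta_j}{(1-\alpha_+)(1-\alpha_-)}=\Gamma_j(1+n_B)(1+n_H)\;,\qquad
\alpha_+=\theta_je^{-\beta\omega}\;,\quad\alpha_-=\theta_je^{-\omega/\Theta}\;.
\end{equation}
The left side increases from $0$ to $(1+n_B)(1+n_H)$, so there is exactly one solution. Eq.~\eqref{mode} then factorizes as
\begin{equation}
\langle e^{p\Delta E}\rangle=\frac{(1-\alpha_+)(1-\alpha_-)}{(1-\alpha_+e^{p\omega})(1-\alpha_-e^{-p\omega})}\;.
\end{equation}
For $-1/\Theta<p<\beta$, its logarithm is $\sum_{n\ge1}n^{-1}[\alpha_+^n(e^{np\omega}-1)+\alpha_-^n(e^{-np\omega}-1)]$. In a long time $t$, each channel supplies $t\,d\omega/2\pi$ modes. Setting $\epsilon=n\omega$ and summing over the modes, we get
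\begin{eqnarray}
\frac1t\ln\langle e^{p\Delta E}\rangle&=&\int_0^\infty d\epsilon\;g(E,\epsilon)\left[e^{-\beta\epsilon}(e^{p\epsilon}-1)+e^{-\epsilon/\Theta}(e^{-p\epsilon}-1)\right]\;,\label{fcs}\\
g(E,\epsilon)&=&\frac1{2\pi}\sum_j\sum_{n\ge1}\frac{\theta_j(\epsilon/n)^n}{n^2}\;.\label{g}
\end{eqnarray}
This is the generating function of a jump process with upward rate $ge^{-\beta\epsilon}$ and downward rate $ge^{-\epsilon/\Theta}$. These rates are unique, by the uniqueness of the L\'evy-Khintchine representation.

We now let the geometry respond. Assumption (b) fixes the upward rate, and (c) then fixes the downward rate. For $E_-\le E<E'\le E_+$,
\begin{equation}\label{rates}
k(E,E')=g(E,E'-E)\,e^{-\beta(E'-E)}\;,\qquad k(E',E)=g(E,E'-E)\,e^{S(E)-S(E')}\;.
\end{equation}
The second rate reduces to that in \eqref{fcs} at large $N$. It also contains the familiar factor $e^{\Delta S}$ for emission with backreaction \cite{ParikhWilczek}. Jumps out of $[E_-,E_+]$ are omitted, which corresponds to the reflecting ends of \cite{LW}. The backward generator of the master equation is
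\begin{equation}\label{L}
\mathcal Lf(E)=\int_{E_-}^{E_+}k(E,E')\left[f(E')-f(E)\right]dE'\;.
\end{equation}

On the barrier top we have $\Theta=T$ and $\alpha_\pm=\alpha$. Eq.~\eqref{theta} gives $\sum_nn\alpha^n=\Gamma_jn_B(1+n_B)$, so that
\begin{equation}\label{kappa}
\kappa\equiv\beta^2\int_0^\infty g(E_m,\epsilon)\,\epsilon^2e^{-\beta\epsilon}d\epsilon
=\sum_j\int_0^\infty\frac{d\omega}{2\pi}\,\Gamma_j(\omega)\,\frac{(\beta\omega/2)^2}{\sinh^2(\beta\omega/2)}\;.
\end{equation}
This is the Landauer thermal conductance between the wall and the unstable black hole.

We call the channels ballistic when they transmit perfectly. For $c$ such channels $\theta_j=1$, and
\begin{equation}\label{ballistic}
g=\gamma\equiv\frac{\pi c}{12}\;,\qquad\kappa=\frac{\pi cT}6\;.
\end{equation}
With this $g$, Eq.~\eqref{fcs} is the formula of \cite{BD}, which holds for a two dimensional conformal field theory of central charge $c$. Such channels arise around a magnetic black hole from the lowest Landau level of massless charged fermions \cite{Maldacena}. In that realization one should take $Q=0$ to avoid discharge, which still leaves $q$ arbitrary.

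The jumps cannot simply be replaced by Gaussian noise. In the ballistic case, the first two cumulants of \eqref{fcs} give the drift $\gamma(T^2-\Theta^2)$ and the diffusion coefficient $\gamma(T^3+\Theta^3)$. At leading order in $N$, a diffusion with these coefficients has a stationary density with
\begin{equation}
\frac{d\ln\rho}{dE}=\frac{T^2-\Theta^2}{T^3+\Theta^3}=\frac{T\Theta}{T\Theta+(T-\Theta)^2}\;\frac{d\ln w}{dE}\;.
\end{equation}
It therefore underestimates the activation exponent by an amount of order $N$. This is an instance of the effect described in \cite{HGTT}.

\section{Thermodynamics of phase coexistence for the black holes in cavity}
\label{thermo}

\subsection{Charged dyonic black holes}

Coexistence is a common tangent condition. We turn it into a polynomial identity, in the spirit of the algebraic treatment of Kerr-Newman-AdS black holes in \cite{LLT}. Suppose that both minima have the value $\mathcal F_*$, and put $\ell(x)=1-\mathcal F_*-\mathcal Tx^2/4$. Then $\mathcal F-\mathcal F_*=\ell-a$ has double zeros at $x_s$ and $x_l$. The quintic $x(\ell^2-a^2)$ has no $x^4$ term, which fixes its fifth root. With $\sigma=x_s+x_l$ and $\varrho=x_sx_l$, we obtain
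\begin{equation}\label{quintic}
x\ell^2+x^2-(1+q^2)x+q^2=\frac{\mathcal T^2}{16}(x^2-\sigma x+\varrho)^2(x+2\sigma)\;.
\end{equation}
The coefficients of $x^2$, $x^0$ and $x^3$ give
\begin{equation}\label{coeffs}
\frac8{\mathcal T^2}=\sigma(\sigma^2+\varrho)\;,\qquad q^2=\frac{\varrho^2}{\sigma^2+\varrho}\;,\qquad1-\mathcal F_*=\frac{\mathcal T}8(3\sigma^2-2\varrho)\;.
\end{equation}
The coefficient of $x$ then gives
\begin{equation}
8\varrho^2+(8-4\sigma)\varrho+8\sigma^2-9\sigma^3=0\;.
\end{equation}
The discriminant in $\varrho$ is $16(3\sigma-2)^2(2\sigma+1)$. This cubic curve therefore has the rational parametrization
\begin{equation}
\sigma=\frac{\eta^2-1}2\;,\qquad\varrho=\frac{(\eta+1)^2(3\eta-5)}8\;,
\end{equation}
for which $\sigma^2+\varrho=(\eta+1)^3(2\eta-3)/8$. Substituting into \eqref{coeffs}, we find the coexistence curve
\begin{equation}\label{coex}
q^2=\frac{(\eta+1)(3\eta-5)^2}{8(2\eta-3)}\;,\qquad
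\mathcal T=\frac{8\sqrt2}{(\eta+1)^2\sqrt{(\eta-1)(2\eta-3)}}\;,\qquad\frac53<\eta<4-\sqrt5\;.
\end{equation}
The coexisting radii and the latent heat are
\begin{eqnarray}
x_{s,l}&=&\frac{\eta+1}4\left(\eta-1\mp\sqrt{\eta^2-8\eta+11}\right)\;,\\
\frac{T(S_l-S_s)}{r_B}&=&\sqrt{\frac{(\eta-1)(\eta^2-8\eta+11)}{2(2\eta-3)}}\;.
\end{eqnarray}

We must check that squaring has introduced no spurious solution. On the stated interval the radii are real, positive and distinct. Eq.~\eqref{coeffs} gives $q^2<\varrho^2/x_l^2=x_s^2$. Also $\sigma<2$ and $1-\sigma+\varrho=(\eta-1)(3\eta^2-7)/8>0$, so $x_l<1$. Next,
\begin{equation}
\frac{4(1-\mathcal F_*)}{\mathcal T}=\frac{(\eta+1)^2(3\eta^2-9\eta+8)}8>\frac{32}{27}\;,
\end{equation}
because both factors increase for $\eta>5/3$. Hence $\ell>0$ on $[q,1]$, and \eqref{quintic} becomes
\begin{equation}
\mathcal F-\mathcal F_*=\frac{\mathcal T^2(x-x_s)^2(x-x_l)^2(x+2\sigma)}{16\,x\,(\ell+a)}\ge0\;.
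\end{equation}
The two black holes are thus the only global minima.

The curve is also complete. We have $d\ln q^2/d\eta=(\eta+1)^{-1}+2(\eta-5/3)^{-1}-(\eta-3/2)^{-1}>0$, and $q^2$ runs from $0$ to $9-4\sqrt5=q_c^2$. Every subcritical charge therefore occurs once. No second coexistence temperature exists at that charge, since $d(\mathcal F_l-\mathcal F_s)/d\mathcal T=-(x_l^2-x_s^2)/4<0$.

At $\eta=4-\sqrt5$ the radii merge at the known critical value $5-2\sqrt5$. As a simple check, $\eta=7/4$ gives $q^2=11/256$, $x_s=11/32$, $x_l=11/16$ and $\mathcal T=512/(121\sqrt3)$.

\subsection{Uncharged black holes}

The endpoint $\eta=5/3$ gives $q=0$, $x_s=0$, $x_l=8/9$ and $\mathcal T=27/8$, which is York's transition \cite{York}. The barrier top is the other positive root of $x^2(1-x)=64/729$, and
\begin{equation}\label{HPbarrier}
x_m=\frac{1+\sqrt{33}}{18}\;,\qquad\beta(F_m-F_l)=\frac{69-11\sqrt{33}}{54}\,N\;.
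\end{equation}

\section{Kinetics of the state switching driven by Hawking radiation}
\label{kinetics}

\subsection{Switching time for general greybody factors}

We first allow general channels and take the cavity to be large. For massless fields at fixed $q$ and $\mathcal T$, dimensional analysis shows that $g$ depends only on $x$ and $z=\beta\epsilon$. We require that, for some constant $K$,
\begin{eqnarray}\label{hyp}
&&g(x,z)\le K(1+z)^K\;,\qquad g(x,z)\ge1/K\quad\text{for }1\le z\le4\;,\nonumber\\
&&|g(x,z)-g(x',z)|\le K(1+z)^K|x-x'|\quad\text{for }x,x'\text{ near }x_m\;.
\end{eqnarray}
These conditions say that the number of open channels grows at most polynomially with frequency, that thermal quanta get through, and that the transmission varies regularly with the geometry. They hold trivially for ballistic channels. For other channels we take them as hypotheses.

Let $x_i$ be a locally stable black hole, with $i=s$ or $l$ (only $i=l$ if $q=0$). Fix any $x_b$ strictly between $x_m$ and the other minimum such that $F(x_b)>F_i$. The switching is complete when the process first reaches or crosses $x_b$. We start from the canonical distribution restricted to the side of $x_b$ that contains $x_i$. If \eqref{hyp} fails near extremality or near the wall, the reflecting ends may be moved to any fixed interval with $x_i$ and $x_b$ in its interior.

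We prove in Appendix \ref{appA} that the probability $\Sigma(t)$ of not having switched satisfies
\begin{equation}\label{explaw}
(1-\varepsilon_N)\,e^{-t/\tau_i}\le\Sigma(t)\le e^{-t/\tau_i}\qquad\text{for all }t\ge0\;,
\end{equation}
where $\varepsilon_N$ is exponentially small in $N$, and
\begin{equation}\label{main}
\tau_i=\frac{2\pi\sqrt{C_i|C_m|}}{\kappa}\;e^{\beta(F_m-F_i)}\left[1+O(N^{-1/2})\right]\;.
\end{equation}
In particular, $1-\varepsilon_N\le\langle t^n\rangle/(n!\,\tau_i^n)\le1$ for every $n$. The leading term has no adjustable coefficient and does not depend on $x_b$. The radiation enters it only through the conductance \eqref{kappa}.

\subsection{Exact first passage moments for ballistic channels}

For $g=\gamma$ the problem can be solved at every $N$. The derivation holds for any absolutely continuous nondecreasing $S(E)$. Define
\begin{equation}
u=e^S\;,\quad v=e^{-\beta E}\;,\quad U=\int_{E_-}^Eu\,dE'\;,\quad V=\int_E^{E_+}v\,dE'\;,\quad W=uV+vU\;.
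\end{equation}
Then $w=uv$, and the total jump rate out of $E$ is $\lambda=\gamma W/w$.

Consider the first passage to $[E_b,E_+]$, for any $E_b\in(E_-,E_+)$. As functions of the initial energy, the moments obey the usual recurrence $\mathcal L\langle t^n\rangle=-n\langle t^{n-1}\rangle$. We therefore have to solve $\mathcal Lf=-h$ for $E<E_b$, with $f=0$ for $E\ge E_b$. The rate of jumping directly into the target is bounded below, so there is a unique bounded solution. It satisfies $\lambda f=h+\int kf$, and is thus absolutely continuous below $E_b$ whenever $h$ is.

Let $A=\int_{E_-}^EU\,df$ and $B=\int_E^{E_+}V\,df$, where $B$ includes the discontinuity of $f$ at $E_b$. Integrating \eqref{L} by parts gives
\begin{equation}
w\,\mathcal Lf=\gamma(uB-vA)=\gamma(UB+VA)'\;.
\end{equation}
With $Y=\int_{E_-}^Ewh\,dE'$, we get the two linear equations $\gamma(uB-vA)=-wh$ and $\gamma(UB+VA)=-Y$. Their solution is
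\begin{equation}\label{AB}
A=\frac{Uh}\lambda-\frac{uY}{\gamma W}\;,\qquad B=-\frac{Vh}\lambda-\frac{vY}{\gamma W}\;.
\end{equation}
From $W'=S'uV-\beta vU$ we have $(u/W)'=(\beta+S')wU/W^2$. Differentiating the first equation in \eqref{AB} and using $A'=Uf'$, we find
\begin{equation}\label{D}
\left(f-\frac h\lambda\right)'=-\frac Y{Dw}\;,\qquad D(E)\equiv\frac{\lambda(E)^2}{\gamma\,[\beta+S'(E)]}\;.
\end{equation}
Just below $E_b$ we have $B=-Vf$. The second equation in \eqref{AB} then gives $f-h/\lambda=vY/(V\lambda w)$ there. Integrating \eqref{D} from this value, we arrive at the exact recurrence
\begin{eqnarray}
\frac{\langle t^n\rangle_E}n&=&\frac{\langle t^{n-1}\rangle_E}{\lambda(E)}+\int_{E_-}^{E_b}R\big(\max(E,E')\big)\,w(E')\,\langle t^{n-1}\rangle_{E'}\,dE'\;,\label{exact}\\
R(E)&=&\int_E^{E_b}\frac{dE'}{Dw}+\left.\frac v{V\lambda w}\right|_{E_b}\;,\label{R}
\end{eqnarray}
with $\langle t^0\rangle=1$. The derivation is symmetric under reversing the energy axis and exchanging $(u,U)$ with $(v,V)$. For the downward passage, one therefore integrates over $[E_b,E_+]$, replaces $\max$ by $\min$, and uses
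\begin{equation}
R(E)=\int_{E_b}^E\frac{dE'}{Dw}+\left.\frac u{U\lambda w}\right|_{E_b}\;.
\end{equation}

The integral in \eqref{exact} is the Green function of the backward Fokker-Planck operator $w^{-1}\partial_E(Dw\,\partial_E)$, with a partially absorbing end at $E_b$. The inverse of $-\mathcal L$ is thus exactly this Green function plus one waiting time $1/\lambda$. This explains why a diffusion on the landscape can give the right kinetic times although the noise is not Gaussian, and it determines which diffusion must be used.

At large $N$ and fixed $x\in(q,1)$, we have $U/u=\Theta[1+O(1/N)]$, while $V/v=T$ up to exponentially small terms. Hence
\begin{equation}\label{Dlarge}
D=\frac{\pi c}{12}\,T\Theta(T+\Theta)\left[1+O(1/N)\right]\;.
\end{equation}
The friction for the horizon radius is $\zeta=T(dE/dr_+)^2/D$, with $dE/dr_+=2\pi r_+\Theta$. At leading order,
\begin{equation}\label{friction}
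\zeta=\frac{48\,S}c\,\frac\Theta{T+\Theta}\;.
\end{equation}
It depends on the state, and it equals $24S/c$ at each equilibrium black hole.

\subsection{Charged dyonic black holes}

We now apply the ballistic solution to the two processes studied in \cite{LW}, which start at $E_s$ or $E_l$ and end at $E_b=E_m$. We prove in Appendix \ref{appB} that, for every $N$ and every $n\ge1$,
\begin{equation}\label{allmoments}
\left|\left(\frac{\langle t^n\rangle}{n!}\right)^{1/n}-\langle t\rangle\right|\le\delta\equiv\frac1{\lambda_0}+\frac{\gamma r_B(\beta r_B+N)}{\lambda_0^2}\;,\qquad\lambda_0=\gamma T\left(1-e^{-\beta(E_+-E_l)}\right)\;.
\end{equation}
The same appendix shows that $\langle t\rangle$ is within $\delta$ of $R(E_i)\int w\,dE$, where the integral covers the initial well.

At large $N$ we have $\delta=O(N^2/cT)$. Laplace's method and \eqref{Dlarge} give $\int w\,dE\simeq w_iT\sqrt{2\pi C_i}$ and $R(E_i)\simeq\sqrt{2\pi|C_m|}/(4\gamma T^2w_m)$, with relative errors $O(N^{-1/2})$. Therefore
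\begin{equation}
\langle t\rangle=\frac{6\sqrt{C_i|C_m|}}{cT}\;e^{\beta(F_m-F_i)}\left[1+O(N^{-1/2})\right]\;.
\end{equation}
This is half of \eqref{main}, as expected when the process is stopped on the barrier top, and it provides an independent check of that formula.

Taking $n=2$ in \eqref{allmoments}, we bound the relative fluctuation by
\begin{equation}
\left|\frac{\langle t^2\rangle-\langle t\rangle^2}{\langle t\rangle^2}-1\right|\le\frac{4\delta}{\langle t\rangle}+\frac{2\delta^2}{\langle t\rangle^2}\;.
\end{equation}
In a large cavity it equals $1$ up to exponentially small terms, at each temperature inside the double well range.

We next prove monotonicity in the temperature, at fixed $r_B$ and charges. The process can be realized as follows. A Poisson clock rings at the rate $\gamma(E_+-E_-)$. At each ring we draw $E'$ uniformly from $[E_-,E_+]$ and a number uniformly from $[0,1]$. The jump to $E'$ is accepted if this number is at most $k(E,E')/\gamma$.

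Run two copies with the same random draws, with $T_1\le T_2$ and $E_1\le E_2$. There are three cases.
\begin{itemize}
\item If $E'>E_2$, then $e^{-(E'-E_1)/T_1}\le e^{-(E'-E_2)/T_2}$, so the second copy jumps whenever the first does.
\item If $E'<E_1$, then $e^{S(E')-S(E_2)}\le e^{S(E')-S(E_1)}$, so the first copy jumps whenever the second does.
\item If $E_1\le E'\le E_2$, no outcome can reverse the order.
\end{itemize}
Thus $E_1(t)\le E_2(t)$ at all times. By the signs of the heat capacities, $E_s$ and $E_l$ increase with $T$, while $E_m$ decreases. The hotter copy therefore starts higher, stays higher, and has a lower threshold.

It follows that, in every realization, heating can only shorten the passage from the small black hole and lengthen the passage from the large one. The same ordering holds for the survival probabilities and for all the moments. This covers every $q<q_c$, every $N$, and the whole double well range.

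\subsection{Uncharged black holes}

For $q=0$, Eq.~\eqref{C} reduces at a stationary point to $C=\beta^2/[4\pi(3x-2)]$. The leading term of \eqref{main} for the large black hole becomes
\begin{equation}
\tau_l\simeq\frac{\beta^2\,e^{\beta(F_m-F_l)}}{2\kappa\sqrt{(3x_l-2)(2-3x_m)}}\;.
\end{equation}
At the transition temperature, Eq.~\eqref{HPbarrier} gives
\begin{equation}
\tau_l\simeq\frac{3\beta^2}{2\kappa\sqrt{11-\sqrt{33}}}\exp\left(\frac{69-11\sqrt{33}}{54}\,\pi r_B^2\right)\;,\qquad\beta=\frac{32\pi r_B}{27}\;.
\end{equation}

For ballistic channels, the exact solution, the bound \eqref{allmoments} and the monotonicity hold unchanged with $E_s=0$. The monotonicity is not shared by the unit friction model of \cite{LW}. Since $\mathcal F(x)-\mathcal F(x')\le\mathcal T/4$ for $x\le x'$, its mean passage time from the large black hole obeys
\begin{equation}
\frac1{\mathcal T}\int_{x_m}^{x_l}dx\int_x^1dx'\,e^{[\mathcal F(x)-\mathcal F(x')]/\mathcal T}\le\frac{e^{1/4}}{2\mathcal T}\;.
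\end{equation}
This tends to zero at high temperature, although the barrier grows without bound.

Nucleation from hot flat space begins with Planck size black holes, for which assumption (b) is not justified. Our formulas solve the master equation in this direction too, but we do not claim that its prefactor is physical.

\section{Conclusion and discussion}
\label{concl}

We have obtained the switching kinetics of a black hole in a cavity from its exchange of radiation with the wall. In a large cavity, the switching time is fixed by the barrier, two heat capacities and one thermal conductance. For ballistic channels, the first passage problem is exactly solvable, the friction is determined, and the temperature dependence is monotonic. The coexistence curve is elementary all the way from York's transition to the critical point.

The kinetic results are proved for the master equation \eqref{L}, which rests on assumptions (a)--(c). We have not derived the Markov property from quantum gravity. As in \cite{LW}, we do not follow the angular momentum or the position of the black hole. The estimate \eqref{main} is not uniform near the spinodals or the critical point, whereas \eqref{exact} remains exact there.

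Our explicit formulas use the zero loop density of states. Loop corrections, including the entropy of the radiation and the choice of measure, change $S(E)$ and hence the equilibrium weights in the switching time. We have not computed them. Since \eqref{exact} holds for a general increasing $S(E)$, a corrected entropy can be inserted directly. For the same reason, the solution applies to cavities in higher dimensions or with a cosmological constant.

\appendix

\section{Proof of the switching law}
\label{appA}

In this appendix, we prove Eqs.~\eqref{explaw} and \eqref{main}. We use $y=\beta E$ and measure time in units of $\beta$. The letter $K$ denotes constants independent of $N$, which may change from line to line.

The range of $y$ has length $O(N)$. We write $w=e^{-\phi}$, where $\phi=y-S=N\Phi(y/N)$ and $\Phi$ is independent of $N$. At a stationary point $\phi''=1/C$. Let $\Omega$ be the region before absorption, and extend functions on $\Omega$ by zero. The total jump rate is $O(N^K)$ by \eqref{hyp}. Thus $H=-\mathcal L$ is bounded and self-adjoint on $L^2(\Omega,w\,dy)$, with
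\begin{equation}
\mathcal E(f)\equiv\langle f,Hf\rangle=\iint_{y<y'}J\,[f(y')-f(y)]^2\,dy\,dy'\;,\qquad J=g\,e^{S(y)-y'}\;.
\end{equation}

\paragraph{At most one slow mode.}
Divide the range into unit cells $I_j$, with $I_0$ centered at $y_i$. Suppose that $\int_{I_0}f\,dy=0$. We attach a chain of cells to each $I_j$ that meets $\Omega$.

On the side of the initial well, including the cell of $y_m$, the chain moves to $I_0$ in steps of two cells. Its first step has size three if $j$ is odd. For $j=0,\pm1$ we use $0\to2\to0$ and $\pm1\to\pm3\to0$. Beyond the barrier, the chain moves downhill in steps of two until it reaches a cell outside $\Omega$. Each chain has $n=O(N)$ links.

Put $y_0=y\in I_j$, and choose $y_1,\dots,y_n$ independently and uniformly in the following cells. The average of $f(y_n)$ vanishes, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{chain}
f(y)^2\le n\sum_{r=0}^{n-1}\overline{[f(y_{r+1})-f(y_r)]^2}\;.
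\end{equation}
Each link has length between $1$ and $4$. By \eqref{hyp}, its weight satisfies $J\ge\min\{w(y_r),w(y_{r+1})\}/K$.

Nondegeneracy gives $|\phi'(y)|\ge{\rm dist}(y,\{y_i,y_m\})/(KN)$ along the chains. They run downhill, except within a bounded distance of $y_i$ or $y_m$, where $\phi$ varies by $O(1/N)$. On the $r$-th link we therefore have $w(y)\le Ke^{-r^2/KN}J$.

Multiply \eqref{chain} by $w(y)$, integrate over $I_j$, and sum over $j$. For each $r$, a given pair of cells is the $r$-th link of a bounded number of chains. Hence
\begin{equation}
\|f\|^2\le KN\sum_{r\ge0}e^{-r^2/KN}\,\mathcal E(f)\le KN^{3/2}\,\mathcal E(f)\;.
\end{equation}
Only one linear condition was imposed on $f$. The spectrum of $H$ below $\mu_*=1/(KN^{3/2})$ thus consists of at most one simple eigenvalue.

\paragraph{Trial function.}
Let $M=|C_m|$, which is proportional to $N$, and let $\xi=(y-y_m)/\sqrt M$. Take $f=\Psi(\xi)$, equal to $1$ on the side of the initial well and to $0$ on the other side, with
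\begin{equation}
\Psi'(\xi)=\mp A_N\,\chi(\xi/\ln N)\,e^{-\xi^2/2}\;.
\end{equation}
Here $0\le\chi\le1$ is smooth, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The normalization $A_N$ differs from $(2\pi)^{-1/2}$ by less than any power of $1/N$.

Consider first the jumps of size $z=y'-y>\ln^3N$. They change $f$ only if $[y,y']$ contains a point $y_*$ with $|\xi|\le2\ln N$. The function $S$ is nondecreasing, and $S'\ge1/2$ within a distance of order $N$ from $y_m$. Therefore $S(y_*)-S(y)\ge(y_*-y)/K$, and
\begin{equation}
J=g\,w(y_*)\,e^{S(y)-S(y_*)-(y'-y_*)}\le K(1+z)^K\,w_m\,e^{K\ln^2N-z/K}\;.
\end{equation}
These jumps contribute less than $w_m$ times any power of $1/N$ to $\mathcal E(f)$. The same holds for the squared norm of their contribution to $Hf$, by the Cauchy-Schwarz inequality and the bound on the total rate.

The shorter jumps matter only for $|\xi|\le3\ln N$. In this region,
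\begin{eqnarray}
w&=&w_me^{\xi^2/2}\left[1+O(|\xi|^3N^{-1/2})\right]\;,\\
\phi(y)-\phi(y-z)&=&-\frac{\xi z}{\sqrt M}+O\left(\frac{z\xi^2+z^2}N\right)\;.
\end{eqnarray}
The upward and downward rates are $k_+=g(x(y),z)e^{-z}$ and $k_-=g(x(y-z),z)e^{-z+\phi(y)-\phi(y-z)}$. Put $\nu=g(x_m,z)e^{-z}$, and let $\mathcal P$ denote polynomials in $|\xi|$ and $z$ that are independent of $N$. Then \eqref{hyp} gives
\begin{equation}
k_++k_-=2\nu+O(N^{-1/2}\mathcal Pe^{-z})\;,\qquad k_+-k_-=\frac{\nu\,\xi z}{\sqrt M}+O(N^{-1}\mathcal Pe^{-z})\;.
\end{equation}
Taylor's formula gives
\begin{equation}
f(y\pm z)-f(y)=\pm\frac{z\Psi'}{\sqrt M}+\frac{z^2\Psi''}{2M}+O(N^{-3/2}\mathcal Pe^{-\xi^2/2})\;.
\end{equation}
Since $\int z^2\nu\,dz=\beta\kappa$, the short jumps contribute
\begin{equation}
\frac{\beta\kappa}M(\Psi''+\xi\Psi')+O\left(N^{-3/2}(1+|\xi|)^Ke^{-\xi^2/2}\right)
\end{equation}
to $-Hf$. The first term vanishes for $|\xi|\le\ln N$ and is $O(N^{-1}e^{-\xi^2/2})$ elsewhere, so its norm is negligible. Integrating with $dy=\sqrt M\,d\xi$, we obtain
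\begin{equation}\label{est}
\|Hf\|^2=O(w_mN^{-5/2})\;,\qquad\mathcal E(f)=\frac{\beta\kappa\,w_m}{\sqrt{2\pi M}}\left[1+O(N^{-1/2})\right]\;.
\end{equation}
Laplace's method gives $\|f\|^2=w_i\sqrt{2\pi C_i}\,[1+O(1/N)]$.

\paragraph{The slow eigenvalue.}
The quotient $\mathcal E(f)/\|f\|^2$ is exponentially small, so $H$ has exactly one eigenvalue $\mu$ below $\mu_*$. Following Temple \cite{Temple}, we take the expectation value of $(H-\mu)(H-\mu_*)\ge0$ in $f$. Together with the variational bound, this gives
\begin{equation}
\mathcal E(f)-\frac{\|Hf\|^2}{\mu_*}\le\mu\|f\|^2\le\mathcal E(f)\;.
\end{equation}
By \eqref{est}, the subtracted term has relative size $O(N^{-1/2})$. Restoring the unit of time, $\tau_i=\beta/\mu$ satisfies \eqref{main}.

The part of $f$ orthogonal to the slow mode has squared norm at most $\mathcal E(f)/\mu_*$. In addition, $\|1-f\|/\|1\|$ is exponentially small, because $F_m$ and $F(x_b)$ both exceed $F_i$. The constant function thus has only an exponentially small fraction $\varepsilon_N$ of its squared norm outside the slow mode. The spectral decomposition of $\Sigma(t)=\langle1,e^{-tH}1\rangle/\|1\|^2$ now gives \eqref{explaw}.

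\section{Bound on all the moments}
\label{appB}

In this appendix, we prove Eq.~\eqref{allmoments}. We first show that $\lambda=\gamma(V/v+U/u)\ge\lambda_0$. We have $V/v=T(1-e^{-\beta(E_+-E)})$, which is enough for $E\le E_l$. Above $E_l$ we have $S'\le\beta$, so $U/u\ge T(1-e^{-\beta(E-E_l)})$. The claim then follows from $(1-b_1)+(1-b_2)\ge1-b_1b_2$ for $b_1,b_2\in[0,1]$. Consequently,
\begin{equation}\label{intD}
\int_{E_-}^{E_+}\frac{dE}D\le\frac{\gamma(\beta r_B+N)}{\lambda_0^2}\;.
\end{equation}

Consider the passage from $E_s$. The passage from $E_l$ is its mirror image. All the integrals below cover $[E_-,E_m]$. Put $R_s=R(E_s)$ and $\psi=\min(1,R/R_s)$. Since $R$ decreases,
\begin{equation}
R_s\,\psi(E)\psi(E')\le R\big(\max(E,E')\big)\le R(E')\;.
\end{equation}
We iterate \eqref{exact}, dropping the waiting time for the lower bound and using $\psi\ge\psi^2$ and $\psi(E_s)=1$. This gives
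\begin{equation}
t_-^n\le\frac{\langle t^n\rangle}{n!}\le t_+^n\;,\qquad t_-=R_s\int w\psi^2dE\;,\qquad t_+=\frac1{\lambda_0}+\int wR\,dE\;.
\end{equation}
From the definition of $\psi$ we have $0\le R-R_s\psi^2\le|R-R_s|$.

The weight $w$ increases towards $E_s$ from both sides, so $w(E)\le w(E')$ for $E'$ between $E$ and $E_s$. By \eqref{R}, $w(E)|R(E)-R_s|$ is therefore at most the integral in \eqref{intD}. The energy range has length at most $r_B$, and hence
\begin{equation}
t_+-t_-\le\frac1{\lambda_0}+\int w\,|R-R_s|\,dE\le\delta\;.
\end{equation}
Both $\langle t\rangle$ and $(\langle t^n\rangle/n!)^{1/n}$ lie in $[t_-,t_+]$, which proves \eqref{allmoments}. Finally, $\langle t\rangle=1/\lambda(E_s)+\int w\min(R,R_s)\,dE$, so the same estimate gives $|\langle t\rangle-R_s\int w\,dE|\le\delta$.

\end{document}
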